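\documentclass[12pt,a4paper,twoside]{article}
\usepackage{a4wide,amsmath,amsfonts,amssymb,amsthm}
\newcommand\Z{{\mathbb Z}}
\newcommand\ZZ{{\hat{\mathbb Z}}}
\newcommand\C{{\mathbb C}}
\newcommand\PP{{\mathbb P}}
\newcommand\ra{\rightarrow}
\newcommand\aut{\operatorname{Aut}}
\newcommand\out{\operatorname{Out}}
\newcommand\GG{\Gamma}
\newcommand\hGG{\hat{\Gamma}}
\newcommand\hH{\hat{H}}
\newcommand\hP{\hat{\Pi}}
\newcommand\PB{\mathrm{PB}}
\newcommand\hPB{\widehat{\mathrm{PB}}}
\newcommand\cM{{\cal M}}
\newcommand\cH{{\cal H}}
\newcommand\ol{\overline}
\def\co{\colon\thinspace}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\begin{document}

\title{The congruence subgroup property for the hyperelliptic\\
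modular group of an open surface: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $H_{g,n}$ be the {\it hyperelliptic modular group}, the fundamental group of the
moduli stack of smooth hyperelliptic complex curves of genus $g$ with $n$ marked points.
It acts by outer automorphisms on the fundamental group $\Pi_{g,n}$ of an $n$-punctured
surface of genus $g$. A theorem of Boggi states that, for $g,n\geq 1$, this action has
the {\it congruence subgroup property}: every finite index subgroup of $H_{g,n}$ contains
the kernel of the outer action on some finite characteristic quotient of $\Pi_{g,n}$.

We give a short proof of this theorem. It rests on an explicit epimorphism from a finite
index subgroup of $\Pi_{g,1}$ onto the pure braid group on $2g+1$ strands, which turns
the monodromy action of pure braids into conjugation.
\end{abstract}

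\section{Introduction}\label{intro}
Let $S_g$ be a closed oriented surface of genus $g$ and, for $2g-2+n>0$, let $S_{g,n}$ be
the complement in $S_g$ of distinct points $P_1,\ldots,P_n$. We write $\Pi_{g,n}$ for its
fundamental group and $\GG_{g,n}$ for its Teichm\"uller modular group, which consists of
the isotopy classes of orientation preserving homeomorphisms fixing each puncture. The
index $n$ is dropped when it is zero.

The group $\GG_{g,n}$ is the fundamental group of the moduli stack $\cM_{g,n}$ of smooth
$n$-pointed complex curves. For $g\geq 1$, the hyperelliptic curves form a substack
$\cH_{g,n}$, whose fundamental group is the {\it hyperelliptic modular group} $H_{g,n}$.
In topological terms, $H_{1,n}=\GG_{1,n}$, while, for $g\geq 2$, the group $H_g$ is the
centralizer in $\GG_g$ of a hyperelliptic involution $\iota$, and $H_{g,n}$ is the inverse
image of $H_g$ in $\GG_{g,n}$. In particular, $H_{2,n}=\GG_{2,n}$.

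The monodromy of the universal punctured curve over $\cH_{g,n}$ is the natural
representation $\rho_{g,n}\co H_{g,n}\ra\out(\Pi_{g,n})$. A {\it geometric level} is the
kernel of the outer action of $H_{g,n}$ on a finite characteristic quotient of
$\Pi_{g,n}$, and the {\it congruence subgroup property} says that every finite index
subgroup contains a geometric level. Passing to profinite completions, we get the
{\it algebraic monodromy representation}:
$$\hat{\rho}_{g,n}\co\hH_{g,n}\ra\out(\hP_{g,n}).$$
Its kernel is the intersection of the closures of the geometric levels. So, by
compactness, the congruence subgroup property amounts to the faithfulness of
$\hat{\rho}_{g,n}$.

The property is known for $\GG_{0,n}$ by \cite{DDH} and \cite{Asada} (see also
\cite{McR}). Asada \cite{Asada} also settled genus $1$, and other proofs of this case are
in \cite{BER}, \cite{Kent} and \cite{BL}. Boggi \cite{Boggi} proved that
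$\hat{\rho}_{g,n}$ is faithful for all $g,n\geq 1$. His proof punctures the curve at all
its Weierstrass points and transfers the genus $0$ theorem along the resulting unramified
double cover. It then gets rid of these punctures by means of Matsumoto's theorem
\cite{Matsu}, by which the congruence kernel does not depend on $n\geq 1$, and of a study
of the action of $\iota$ on profinite surface braid groups. The later treatments
\cite{CongTop} and \cite{Sym}, which include closed surfaces, also reduce to the quotient
surface and depend on the exactness of the Birman sequence for congruence completions.

The purpose of this paper is to give a direct proof of Boggi's theorem, for all
$g,n\geq 1$ (Theorem~\ref{main}). The pure braid group $\PB$ on $m=2g+1$ strands acts on
the fundamental group $\Pi_{g,1}$ of the affine curve $y^2=(x-a_1)\cdots(x-a_m)$, by
moving the points $a_i$. On a finite unramified cover of this curve, the functions
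$$\sqrt{x-a_1},\ \ldots,\ \sqrt{x-a_m}$$
are single valued and take pairwise distinct values. Thus a loop on the cover traces a
pure braid. We show that every pure braid is obtained in this way and that the monodromy
action on loops becomes conjugation of braids (Proposition~\ref{key}). Hence a profinite
braid with trivial monodromy is central, and the theorem follows quickly. We need neither
the genus $0$ theorem, nor Matsumoto's theorem, nor surface braid groups. The only facts
on profinite surface groups which we use are two known lemmas on centralizers, and we
include their proofs.

The closest precedent is the genus $1$ proof of Ben-Ezra and Lubotzky
\cite[\S 2]{BL}. The idea of finding a quotient of a finite index subgroup on which the
modular group acts by its own inner automorphisms is taken from there. They exhibit such
a quotient for the free group of rank $2$ by a computation with generators. Our
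contribution is a construction which does this in every genus. The space which carries it
is, up to a factor $\C$, the complement of the reflection arrangement of type $D_m$, with
the fibration due to Brieskorn \cite{Brieskorn} (cf.\ also \cite{CP}). The reduction to
$n=1$ is Asada's, and the use of $\iota$ in Lemma~\ref{first} is a simpler instance of an
argument of \cite{Boggi}.

\section{The congruence kernel of $H_{g,n}$}\label{kernel}
We identify the profinite completion of a finite index subgroup with its closure in the
completion of the ambient group. If $\Pi$ is finitely generated, the group $\aut(\hP)$ of
continuous automorphisms is profinite, so that an action of a group $G$ on $\Pi$ extends
to an action of $\hat{G}$ on $\hP$.

\begin{definition}For $g\geq 1$ and $2g-2+n>0$, the {\it congruence kernel} $K_{g,n}$ is
the kernel of $\hat{\rho}_{g,n}$.
\end{definition}

The first of the two lemmas on centralizers is \cite[Proposition~18]{Anderson}.

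\begin{lemma}\label{center}For $2g-2+n>0$, the group $\hP_{g,n}$ has trivial center.
\end{lemma}
\begin{proof}Replace the punctures by boundary circles. Let $N$ be a finite index normal
subgroup of $\Pi_{g,n}$ and $Y$ the corresponding compact covering surface. A central
element of $\hP_{g,n}$ defines a deck transformation of $Y$ which acts trivially on
$H_1(Y,\ZZ)=\hat{N}^{\rm ab}$. Its Lefschetz number is then $\chi(Y)\neq 0$. So it has a
fixed point and is the identity. The central element thus lies in $\hat{N}$ for all $N$.
\end{proof}

For the second lemma, see \cite[Lemma~2.1.2]{Nakamura} in the case of a puncture. The
case of a cone point follows from a result of Mochizuki which is used in \cite{Boggi}.
One argument covers both.

\begin{lemma}\label{loop}Let $O$ be an orbifold of negative Euler characteristic, obtained
from a closed connected oriented surface by turning finitely many points, called special,
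into punctures or cone points of order $2$. Let $\delta\in\Delta:=\pi_1(O)$ be a simple
loop around a special point. Then the centralizer of $\delta$ in $\hat{\Delta}$ is
$\ol{\langle\delta\rangle}$.
\end{lemma}
\begin{proof}Let $c\in\hat{\Delta}$ commute with $\delta$. It suffices to show that
$c\in\hat{M}$, where $M=N\langle\delta\rangle$ and $N$ is any finite index normal subgroup
of $\Delta$. Write $c=\nu b$, with $\nu\in\hat{N}$ and $b\in\Delta$. The element
$\delta':=b\delta b^{-1}=\nu^{-1}\delta\nu$ lies in $\Delta\cap\hat{M}=M$ and is conjugate
to $\delta$ in $\hat{M}$.

Suppose that $b\notin M$. Then the double cosets $M\langle\delta\rangle=M$ and
$Mb\langle\delta\rangle$ differ, so $\delta$ and $\delta'$ are simple loops around distinct
special points $Q$ and $Q'$ of the cover $O'\ra O$ defined by $M$. From the standard
presentation of $M=\pi_1(O')$, we obtain a finite quotient which kills $\delta'$ but not
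$\delta$, as follows. If $O'$ has a third special point, send the loops around this point
and around $Q$ to the generator of $\Z/2$. Otherwise, $O'$ has positive genus, since
$\chi(O')<0$. In this case, send the two generators of one handle to generators of the
dihedral group of order $8$, and the loop around $Q$ to their commutator, which has order
$2$. In both cases, send the remaining standard generators to the identity.

This contradicts the conjugacy of $\delta$ and $\delta'$ in $\hat{M}$. Hence $b\in M$ and
$c\in\hat{M}$.
\end{proof}

Let us base $\Pi_{g,n}$ at $P_{n+1}$. For $2g-2+n>0$, there is the Birman exact sequence
$1\ra\Pi_{g,n}\ra\GG_{g,n+1}\ra\GG_{g,n}\ra 1$, in which conjugation induces the natural
action of $\GG_{g,n+1}$ on $\Pi_{g,n}$ (cf.\ \cite[\S 4.2]{FM}). It restricts to
hyperelliptic modular groups. Profinite completion is right exact and, by
Lemma~\ref{center}, $\hP_{g,n}$ acts faithfully on itself by conjugation. So we have
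exact sequences:
\begin{equation}\label{birman}
1\ra\hP_{g,n}\ra\hGG_{g,n+1}\ra\hGG_{g,n}\ra 1,\qquad
1\ra\hP_{g,n}\ra\hH_{g,n+1}\ra\hH_{g,n}\ra 1.
\end{equation}
Since $\GG_{0,3}=\{1\}$, the first sequence and Lemma~\ref{center} give, by induction:

\begin{corollary}\label{center0}For $n\geq 3$, the group $\hGG_{0,n}$ has trivial center.
\end{corollary}

The following argument comes from the proof of Theorem~1 in \cite{Asada}.

\begin{proposition}[Asada]\label{forget}For $g\geq 1$ and $2g-2+n>0$, we have
$K_{g,n+1}\cap\hP_{g,n}=\{1\}$, and the projection $\hH_{g,n+1}\ra\hH_{g,n}$ embeds
$K_{g,n+1}$ in $K_{g,n}$.
\end{proposition}
\begin{proof}Let $D$ be a small closed disc around $P_{n+1}$. Base $\Pi_{g,n+1}$ on
$\partial D$ and let $\delta$ be the class of $\partial D$. Let $G$ be the group of isotopy
classes, relative to $D$, of homeomorphisms which fix $D$ pointwise and represent elements
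of $H_{g,n+1}$. It surjects onto $H_{g,n+1}$ and acts on $\Pi_{g,n+1}$ fixing $\delta$. The
quotient of $\Pi_{g,n+1}$ by the normal closure of $\delta$ is $\Pi_{g,n}$, and the induced
action on it is the natural action of $H_{g,n+1}$.

Lift an element $h\in K_{g,n+1}$ to $\hat{G}$. The lift acts on $\hP_{g,n+1}$ as conjugation
by an element which commutes with $\delta$. By Lemma~\ref{loop}, this element lies in
$\ol{\langle\delta\rangle}$, so it has trivial image in $\hP_{g,n}$. Therefore $h$
centralizes the subgroup $\hP_{g,n}$ of $\hH_{g,n+1}$. It follows that $h$ projects into
$K_{g,n}$ and, by Lemma~\ref{center}, that $h\in\hP_{g,n}$ only if $h=1$.
\end{proof}

\section{Pure braids and the hyperelliptic modular group}\label{braids}
Fix $g\geq 1$ and put $m=2g+1$. Let us consider the spaces:
$$A=\{a\in\C^m\mid a_i\neq a_j\mbox{ for }i\neq j\},\qquad
E=\Big\{(a,x,y)\in A\times\C^2\ \Big|\ y^2=\prod_{i=1}^m(x-a_i)\Big\}.$$
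Choose a base point $a^0\in A$ and let $\PB:=\pi_1(A,a^0)$ be the pure braid group.

The projection $E\ra A$ is a fiber bundle. Its fibers are smooth hyperelliptic curves of
genus $g$, punctured at the Weierstrass point $\infty$. It is thus the pull-back of the
universal punctured curve along a morphism $A\ra\cH_{g,1}$, which induces a homomorphism:
$$\theta\co\PB\ra H_{g,1}.$$
We identify $(S_g,P_1)$ with $(C,\infty)$, where $C$ is the compactified fiber over $a^0$.
The involution $(x,y)\mapsto(x,-y)$ fixes $\infty$, and we denote its class in $H_{g,1}$
also by $\iota$.

We need two classical facts. Let $W$ be the set of the $2g+2$ fixed points of $\iota$.
\begin{itemize}
\item[(a)] Passing to $C/\iota=\PP^1$ identifies $H_g/\langle\iota\rangle$, for $g\geq 2$,
with the modular group of the sphere with $2g+2$ unordered punctures, and
$H_{1,1}/\langle\iota\rangle$ with the stabilizer of $\infty$ in the corresponding group for
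$4$ punctures (Birman--Hilden; cf.\ \cite[\S 9.4]{FM}). In particular, $H_g$ and $H_{1,1}$
permute $W$.
\item[(b)] The group $H_1(C,\Z/2)$ is equivariantly identified with the group of subsets of
$W$ of even cardinality, taken up to complement (cf.\ \cite[Ch.~IIIa]{Mumford}).
\end{itemize}
Let $H(2)$ be the kernel of the action of $H_{g,1}$ on
$H_1(S_{g,1},\Z/2)=H_1(C,\Z/2)$. Let $z\in\PB$ be the full twist, i.e.\ the central element
given by the loop $\zeta^2a^0$, where $\zeta$ runs from $1$ to $-1$ along the upper half of
the unit circle $S^1$.

\begin{proposition}\label{classical}The center of $\hPB$ is $\ol{\langle z\rangle}$, and
$\theta(z)=\iota$. Moreover, $H(2)\subseteq\theta(\PB)$ for $g=1$ and
$H(2)\subseteq\Pi_g\cdot\theta(\PB)$ for $g\geq 2$.
\end{proposition}
\begin{proof}The affine group of $\C$ acts freely on $A$ with quotient $\cM_{0,m+1}$, so
that $\PB/\langle z\rangle=\GG_{0,m+1}$. The first claim follows from
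Corollary~\ref{center0}. The maps $(x,y)\mapsto(\zeta^2x,\zeta^my)$ trivialize $E$ along the
path $\zeta^2a^0$ and end with $\iota$, because $m$ is odd. So $\theta(z)=\iota$.

By (a), the image of $\PB$ in $H_g$ (in $H_{1,1}$, if $g=1$) is then the whole subgroup
which fixes $W$ pointwise. By (b), an element of $H(2)$ preserves each two-element subset
of $W$ up to complement. It must then fix $W$ pointwise: for $g\geq 2$, because
$|W|\geq 6$, and, for $g=1$, because it fixes $\infty$. This gives the last claim.
\end{proof}

We now come to the construction on which the proof depends.

\begin{proposition}\label{key}The outer action $\rho_{g,1}\circ\theta$ lifts to an action of
$\PB$ on $\Pi_{g,1}$ which fixes a simple loop $\delta$ around the puncture. There are a
$\PB$-invariant finite index subgroup $\Lambda$ of $\Pi_{g,1}$, containing $\delta$, and an
epimorphism $\psi\co\Lambda\ra\PB$ such that:
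\begin{equation}\label{equivariant}
\psi(\beta\cdot\lambda)=\beta\,\psi(\lambda)\,\beta^{-1},\qquad
\mbox{for all }\beta\in\PB\mbox{ and }\lambda\in\Lambda.
\end{equation}
\end{proposition}
\begin{proof}The connected space
$F=\{(x,u)\in\C\times\C^m\mid u_i\neq\pm u_j\mbox{ for }i\neq j\}$ has two maps to $A$:
$$p(x,u)=(x-u_1^2,\ldots,x-u_m^2),\qquad q(x,u)=(u_1,\ldots,u_m).$$
The first one lifts to the map $\kappa\co F\ra E$ given by
$\kappa(x,u)=(p(x,u),x,u_1\cdots u_m)$, which is an unramified cover of degree $2^{m-1}$.
Indeed, near any point of $E$, there is an index $j$ such that $x-a_i\neq 0$ for all
$i\neq j$. The sheets of $\kappa$ are then given by the choices of square roots $u_i$ of
these $m-1$ functions, with $u_j=y/\prod_{i\neq j}u_i$.

\smallskip
{\it The action.} For $a\in A$, put $r=r(a)=1+\max_i|a_i|$. Using the principal square root
on the right half-plane, define $\sigma\co A\times S^1\ra F$ by:
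$$\sigma(a,\zeta)=\Big(\zeta^2r,\ \zeta\sqrt{r-\zeta^{-2}a_1},\ \ldots,\
\zeta\sqrt{r-\zeta^{-2}a_m}\Big).$$
Then $p(\sigma(a,\zeta))=a$, so $s:=\sigma(\,\cdot\,,1)$ is a section of $p$. We base $F$ at
$s(a^0)$ and $E$ at $\kappa(s(a^0))$. The section $\kappa s$ of the bundle $E\ra A$ gives a
decomposition $\pi_1(E)=\Pi_{g,1}\rtimes\PB$, in which the action of $\PB$ lifts
$\rho_{g,1}\circ\theta$. The finite index subgroup $\pi_1(F)$ of $\pi_1(E)$ contains the
factor $\PB$. Therefore:
$$\pi_1(F)=\Lambda\rtimes\PB,$$
where $\Lambda:=\Pi_{g,1}\cap\pi_1(F)=\ker p_\ast$ is invariant and of finite index in
$\Pi_{g,1}$.

Let $\delta\in\Lambda$ be the class of the loop $\sigma(a^0,\,\cdot\,)$. Since $m$ is odd,
its image in $C$ runs once through the inverse image of the circle $|x|=r$, so it is a
simple loop around $\infty$. It commutes with $\PB$, because the two come from the two
factors of $\pi_1(A\times S^1)$.

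\smallskip
{\it The homomorphism.} The map $qs\co A\ra A$ sends $a$ to $(\sqrt{r-a_i})_i$ and is
homotopic to the identity. To see this, raise the exponent from $1/2$ to $1$, which keeps
the coordinates distinct because $r-a_i$ lies in the right half-plane; then translate by
$-r$ and rotate by a half turn. So $(qs)_\ast$ is an isomorphism, and
$$\Psi:=(qs)_\ast^{-1}\circ q_\ast\co\Lambda\rtimes\PB\ra\PB$$
is the identity on $\PB$. Its restriction $\psi$ to $\Lambda$ therefore satisfies
(\ref{equivariant}).

\smallskip
{\it Surjectivity.} By (\ref{equivariant}), $\psi(\Lambda)$ is normal in $\PB$. It contains
$p_\ast(\ker q_\ast)$: if $\lambda\beta\in\ker q_\ast$, with $\lambda\in\Lambda$ and
$\beta\in\PB$, then $p_\ast(\lambda\beta)=\beta=\psi(\lambda)^{-1}$. Since $\C^m$ is simply
connected, $\PB$ is normally generated by one meridian for each hyperplane $a_i=a_j$. It is
then enough to find, for all $i<j$, a loop in $F$ which $q$ sends to a null-homotopic loop
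and $p$ sends to a meridian of $a_i=a_j$.

A meridian of the hyperplane $u_i=-u_j$ has both properties. In detail, choose $v\in\C^m$
on this hyperplane and on no other hyperplane $u_k=\pm u_l$. Then $v\in A$ and $v_i\neq 0$.
Consider the disc of points $(0,v+we_i)$, for $|w|\leq\epsilon$, where $e_i$ is the $i$-th
coordinate vector and $\epsilon$ is small. Its boundary lies in $F$, and the formula for
$q$ maps the whole disc into $A$. The formula for $p$ maps it to a disc in $\C^m$ on which
$$a_j-a_i=w(2v_i+w)$$
has a single simple zero and no other difference $a_l-a_k$, $k<l$, vanishes. So the boundary
of the disc is the required loop.
\end{proof}

We are ready to prove Boggi's theorem.

\begin{theorem}\label{main}For all $g\geq 1$ and $n\geq 1$, the algebraic monodromy
representation $\hat{\rho}_{g,n}\co\hat{\pi}_1(\cH_{g,n})=\hH_{g,n}\ra\out(\hP_{g,n})$ is
faithful. Equivalently, $H_{g,n}$ has the congruence subgroup property.
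\end{theorem}

\begin{proof}By Proposition~\ref{forget}, $K_{g,n}$ embeds in $K_{g,1}$, so we may assume
$n=1$. We show first that every element of $K_{g,1}$ comes from a profinite pure braid, and
then that this braid is central.

\begin{lemma}\label{first}The group $K_{g,1}$ is contained in $\hat{\theta}(\hPB)$.
\end{lemma}
\begin{proof}An element $h\in K_{g,1}$ acts trivially on $H_1(S_{g,1},\Z/2)$, so it lies in
the closure of $H(2)$. For $g=1$, we conclude by Proposition~\ref{classical}. For $g\geq 2$,
that proposition and compactness give $h=\gamma\,\hat{\theta}(\beta)$, with
$\gamma\in\hP_g$ and $\beta\in\hPB$.

The commutator $[h,\iota]$ lies in the normal subgroup $K_{g,1}$. By (\ref{birman}), it also
lies in $\hP_g$, since $\iota$ is central in $H_g$. So it is trivial, by
Proposition~\ref{forget}. The element $\hat{\theta}(\beta)$ commutes with $\iota=\theta(z)$
as well, and hence so does $\gamma$.

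Now, $\Pi_g\rtimes\langle\iota\rangle$ is the fundamental group of the orbifold $[C/\iota]$,
a sphere with $2g+2$ cone points of order $2$, and $\iota$ is a simple loop around the cone
point $\infty$. By Lemma~\ref{loop}, the centralizer of $\iota$ in
$\hP_g\rtimes\langle\iota\rangle$ is $\langle\iota\rangle$. Thus $\gamma=1$.
\end{proof}

\begin{lemma}\label{second}If $\beta\in\hPB$ and $\hat{\theta}(\beta)\in K_{g,1}$, then
$\beta$ is central in $\hPB$.
\end{lemma}
\begin{proof}Under the action of Proposition~\ref{key}, $\beta$ acts on $\hP_{g,1}$ as
conjugation by some element $c$, and it fixes $\delta$. By Lemma~\ref{loop}, we have
$c\in\ol{\langle\delta\rangle}\subset\hat{\Lambda}$. Since $\PB$ fixes $\delta$, the identity
(\ref{equivariant}) shows that $\psi(\delta)$ is central, and so $\hat{\psi}(c)$ is central
in $\hPB$. By continuity, (\ref{equivariant}) holds for the completions. Thus, for all
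$\lambda\in\hat{\Lambda}$:
$$\beta\,\hat{\psi}(\lambda)\,\beta^{-1}=\hat{\psi}(\beta\cdot\lambda)
=\hat{\psi}(c\lambda c^{-1})=\hat{\psi}(\lambda).$$
As $\hat{\psi}\co\hat{\Lambda}\ra\hPB$ is surjective, $\beta$ is central.
\end{proof}

The two lemmas and Proposition~\ref{classical} give
$K_{g,1}\subseteq\hat{\theta}(\ol{\langle z\rangle})=\{1,\iota\}$. But $\iota$ acts as $-1$
on $\hP_{g,1}^{\rm ab}=\ZZ^{2g}$, so $\iota\notin K_{g,1}$. Therefore $K_{g,1}=\{1\}$.
\end{proof}

\end{document}
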